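\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand\dom{\operatorname{dom}}
\newcommand\ESO{\mathrm{ESO}}
\newcommand\df{\mathrm{D}}
\newcommand\I{\mathrm{I}}
\newcommand\M{\mathbb{M}}
\newcommand\dep{D}
\renewcommand\models\vDash

\title[Quantifier Extensions without Normal Forms]
{Quantifier Extensions of Dependence Logic without Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the theorem of Engstr\"om and Kontinen that $\df(Q)\equiv\ESO(Q)$ by
a direct induction on formulas, with no prenex or Skolem normal form. The
proof applies to every monotone quantifier $Q$ and also characterizes the open
formulas of $\df(Q)$.
\end{abstract}

\maketitle

\section{Introduction}

We consider the expressive power of $\df(Q)$, dependence logic with a monotone
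generalized quantifier $Q$. Dependence logic $\df$ \cite{V} has, besides the
usual first-order constructs, atoms
\[ \dep(t_1,\ldots,t_n,t) \]
stating that $t$ is a function of $t_1,\ldots,t_n$ on a given set of
assignments, a team. Its sentences define the same classes of structures as
those of existential second-order logic $\ESO$ \cite{V}, and its open formulas
were characterized by Kontinen and V\"a\"an\"anen \cite{KV}.

The team semantics of monotone quantifiers is due to Engstr\"om \cite{E}.
Engstr\"om and Kontinen \cite{EK} proved that $\df(Q)\equiv\ESO(Q)$ for
sentences, provided that $Q$ is non-trivial on every universe. To translate a
sentence of $\ESO(Q)$ they move the second-order quantifiers to the front, put
the remainder in prenex form, and Skolemize. Following \cite{DK}, they then
introduce further functions and universal quantifiers until each function
symbol occurs with a single tuple of distinct variables. Finally the resulting
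sentence is compared with a sentence of $\df(Q)$ of similar shape. We know of
no other published proof.

In this paper we dispense with all of these normal forms and translate each
quantifier where it stands. The idea is to let a whole team stand for
\emph{one} second-order valuation: an element is stored as a constant column,
and a function as a group of columns listing its graph. The clauses of
Tarski's truth definition can then be written down in $\df(Q)$ one by one. All
that is needed is a short lemma defining two operators, and the routine steps
of replacing relations by functions and unnesting terms. Non-triviality, which
is required for prenexing, plays no role, and a team supplied from outside is
just one more group of columns. The same induction therefore answers two
questions raised in \cite{EK}, on arbitrary monotone quantifiers and on the
open formulas of $\df(Q)$.

Several ingredients are borrowed. The two operators, $\sqcup$ and $\forall^1$,
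come from \cite{AV,KV}, and the ways of expressing them that we use are known
for $\df$; see \cite{KV,G,KY}. Closest to our method is the work of Kontinen
and Yang \cite{KY}, who use such operators to express the first-order
properties of a team. Functions are represented by dependence atoms already in
\cite{V}, and R\"onnholm \cite{R} stores relation variables as projections of
a team in inclusion-exclusion logic. Comparing a $Q$-quantified variable with
a universally quantified copy is a device used in \cite{EKV} to define Ramsey
and branching quantifiers. Our contribution is to combine these ideas into a
single induction for $\ESO(Q)$. The proof of the main theorem assumes no
result from any of these papers.

\section{Preliminaries}

Throughout, $Q$ is a monotone quantifier of type $\langle k\rangle$. Thus $Q$
gives for each universe $M$ a family $Q_M$ of subsets of $M^k$ that is closed
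under supersets. We allow $Q_M=\emptyset$ and $\emptyset\in Q_M$, and we allow
universes with one element. To treat all first-order quantifiers together, we
let $H$ range over $\exists$, $\forall$ and $Q$, and put
\[ \exists_M=\{\{a\}\mid a\in M\},\qquad \forall_M=\{M\}. \]
In $H\bar x$, the tuple $\bar x$ consists of the appropriate number of
distinct variables. A \emph{literal} is a first-order atomic formula or the
negation of one.

\subsection{The logic $\df(Q)$}

Formulas of $\df(Q)$ are formed from literals, dependence atoms and negated
dependence atoms by $\land$, $\lor$ and the quantifiers $H\bar x$. Let $\M$ be
a structure with universe $M$. A \emph{team} $X$ is a set of assignments into
$M$ with a common finite domain $\dom(X)$. We write
\begin{align*}
X(\bar z)&=\{s(\bar z)\mid s\in X\},\\
X[\bar a/\bar x]&=\{s[\bar a/\bar x]\mid s\in X\},\\
X[F/\bar x]&=\{s[\bar a/\bar x]\mid s\in X,\ \bar a\in F(s)\}.
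\end{align*}
When $\dom(X)$ contains the free variables of the formula, satisfaction is
given by the following clauses.
\begin{enumerate}[(a)]
\item $\M,X\models\lambda$, for a literal $\lambda$, iff every $s\in X$
  satisfies $\lambda$.
\item $\M,X\models\dep(\bar t,t)$ iff any two members of $X$ that agree on
  $\bar t$ agree on $t$. Only the empty team satisfies $\lnot\dep(\bar t,t)$.
\item $\M,X\models\phi\land\psi$ iff $\M,X\models\phi$ and $\M,X\models\psi$.
\item $\M,X\models\phi\lor\psi$ iff $X=Y\cup Z$ for some $Y,Z$ with
  $\M,Y\models\phi$ and $\M,Z\models\psi$.
\item $\M,X\models H\bar x\,\phi$ iff $\M,X[F/\bar x]\models\phi$ for some
  $F\colon X\to H_M$.
\end{enumerate}
For $\exists$ and $\forall$, clause (e) restates the usual definitions. A
sentence is true in $\M$ if it is satisfied by $\{\epsilon\}$, where
$\epsilon$ is the empty assignment.

\begin{prop}\label{basic}
Let $\phi$ be a formula of $\df(Q)$.
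\begin{enumerate}[(i)]
\item $\M,\emptyset\models\phi$.
\item If $\M,X\models\phi$ and $Y\subseteq X$, then $\M,Y\models\phi$.
\item If $y$ occurs neither in $\phi$ nor in $\dom(X)$, then
  $\M,X\models\phi$ iff $\M,X[a/y]\models\phi$.
\end{enumerate}
\end{prop}

\begin{proof}
By induction on $\phi$. The witnesses in (d) and (e) are taken to be empty for
(i), are restricted to $Y$ for (ii), and are transported along the bijection
$s\mapsto s[a/y]$ for (iii).
\end{proof}

We abbreviate $z_1\neq t_1\lor\dots\lor z_n\neq t_n$ by $\bar z\neq\bar t$. By
(a) and (d), a team satisfies this formula iff all its members do. So if
$\bar t$ has the same value $\bar a$ throughout $X$, then
\begin{equation}\label{read}
\M,X\models\bar z\neq\bar t\iff\bar a\notin X(\bar z).
\end{equation}

\subsection{The logic $\ESO(Q)$}

Formulas of $\ESO(Q)$ are formed from literals by $\land$, $\lor$, the
quantifiers $H\bar x$, and existential quantifiers over relations and
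functions of any arity $n\geq0$, nested in any order. They are evaluated in
the ordinary way under a \emph{valuation} $\sigma$ of individual and
second-order variables. Since $Q$ is monotone, for each $H$ we have
\begin{equation}\label{tarski}
\M,\sigma\models H\bar x\,\phi\iff
\{\bar a\mid \M,\sigma[\bar a/\bar x]\models\phi\}
\text{ includes a member of }H_M.
\end{equation}

\section{Translating between $\df(Q)$ and $\ESO(Q)$}

\subsection{Two definable operators}

For formulas $\phi,\psi$ of $\df(Q)$ and new variables $p,q,r$, let $\delta$
be $p\neq q\lor\forall r\,(r=p)$ and define
\begin{align*}
\phi\sqcup\psi&:=\exists p\,\exists q\,\bigl(\dep(p)\land\dep(q)\land
  ((p=q\land\phi)\lor(\delta\land\psi))\bigr),\\
\forall^1\bar x\,\phi&:=\forall x_1\cdots\forall x_n\,\phi',
\end{align*}
where $\phi'$ is $\phi$ with each atom $\dep(\bar t,t)$ changed to
$\dep(\bar x,\bar t,t)$. The second disjunct of $\delta$ is there only for the
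sake of one-element universes.

\begin{lemma}\label{ops}
Let $\phi$ and $\psi$ be formulas of $\df(Q)$.
\begin{enumerate}[(i)]
\item If $p,q\notin\dom(X)$, then $\M,X\models\phi\sqcup\psi$ iff
  $\M,X\models\phi$ or $\M,X\models\psi$.
\item If no variable of $\bar x$ is bound in $\phi$, then
  $\M,X\models\forall^1\bar x\,\phi$ iff $\M,X[\bar a/\bar x]\models\phi$ for
  all $\bar a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The formula says that some team $X[ab/pq]$ satisfies
$(p=q\land\phi)\lor(\delta\land\psi)$. If $|M|\geq2$, then $\delta$ is
equivalent to $p\neq q$, so the whole team must go to the left disjunct when
$a=b$ and to the right one when $a\neq b$. If $|M|=1$, then $p=q$ and $\delta$
both hold, and the team has at most one member, so again one disjunct receives
all of it. In both cases either disjunct can be chosen, and the claim follows
from Proposition~\ref{basic}(i) and (iii).

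(ii) For a team $Y$ whose domain contains $\bar x$, let
$Y_{\bar a}=\{s\in Y\mid s(\bar x)=\bar a\}$. We check by induction on $\phi$
that
\[ \M,Y\models\phi'\iff \M,Y_{\bar a}\models\phi\text{ for all }\bar a. \]
For atoms, negated atoms and conjunctions this is immediate from the
definitions. For disjunctions, giving a cover $Y=Z\cup W$ is the same as
giving a cover $Y_{\bar a}=Z_{\bar a}\cup W_{\bar a}$ for each $\bar a$. For
$H\bar y$, giving $F\colon Y\to H_M$ is the same as giving its restrictions
$F_{\bar a}\colon Y_{\bar a}\to H_M$, and
$Y[F/\bar y]_{\bar a}=Y_{\bar a}[F_{\bar a}/\bar y]$ because $\bar y$ is
disjoint from $\bar x$. Now let $Y$ be the team that
$\forall x_1\cdots\forall x_n$ produces from $X$, and note that
$Y_{\bar a}=X[\bar a/\bar x]$.
\end{proof}

\subsection{The main theorem}

We begin with the easy direction. The argument is the usual one from
\cite{V,EK} and is included for completeness.

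\begin{prop}\label{upper}
Let $\phi$ be a formula of $\df(Q)$ with free variables among the distinct
variables $\bar x$. There is a sentence $\phi^+(R)$ of $\ESO(Q)$, with only
negative occurrences of the new symbol $R$, such that for all $\M$ and all $X$
with domain $\{\bar x\}$,
\[ \M,X\models\phi\iff(\M,X(\bar x))\models\phi^+(R). \]
\end{prop}

\begin{proof}
Reading $R\bar x\to\theta$ as $\lnot R\bar x\lor\theta$, put
\begin{align*}
\lambda^+(R)&:=\forall\bar x\,(R\bar x\to\lambda),\\
\dep(\bar t,t)^+(R)&:=\exists g\,\forall\bar x\,(R\bar x\to g(\bar t)=t),\\
(\lnot\dep(\bar t,t))^+(R)&:=\forall\bar x\,\lnot R\bar x,\\
(\phi\land\psi)^+(R)&:=\phi^+(R)\land\psi^+(R),\\
(\phi\lor\psi)^+(R)&:=\exists P\,\exists S\,\bigl(\phi^+(P)\land\psi^+(S)\land
  \forall\bar x\,(R\bar x\to P\bar x\lor S\bar x)\bigr),\\
(H\bar y\,\phi)^+(R)&:=\exists P\,\bigl(\phi^+(P)\land
  \forall\bar x\,(R\bar x\to H\bar y\,P\bar z)\bigr).
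\end{align*}
In the last line, $\bar z$ lists the variables of $\bar x$ and $\bar y$
without repetition, and $\phi^+$ is formed with respect to $\bar z$. The final
conjunct for $\lor$ says that the teams given by $P$ and $S$ cover $X$. By
\eqref{tarski}, the final conjunct for $H$ says that the team given by $P$
includes $X[F/\bar y]$ for some $F\colon X\to H_M$. The equivalence thus
follows by induction, using Proposition~\ref{basic}(ii) in these two cases.
\end{proof}

\begin{thm}\label{main}
For every monotone quantifier $Q$, the logics $\df(Q)$ and $\ESO(Q)$ are
equivalent for sentences.
\end{thm}

\begin{proof}
Proposition~\ref{upper}, with $\bar x$ empty and the nullary symbol $R$ set to
true, gives $\df(Q)\leq\ESO(Q)$. For the converse, let $\phi$ be a sentence of
$\ESO(Q)$ in a vocabulary $\tau$.

We first tidy up the literals of $\phi$. Every relation is either empty or of
the form $f^{-1}(c)$. So we may replace each subformula $\exists P\,\psi$ by
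$\exists c\,\exists f\,(\psi_0\lor\psi_1)$, where $P\bar t$ becomes $c\neq c$
in $\psi_0$ and $f(\bar t)=c$ in $\psi_1$, and double negations are cancelled.
Next, a literal $\lambda(f(\bar t))$ is equivalent to
$\forall y\,(f(\bar t)\neq y\lor\lambda(y))$ with $y$ new. Applying this to
the occurrences of function variables, innermost first, we may assume that
each literal of $\phi$ is either a $\tau$-literal or has the form
$f(\bar t)\neq y$, with $f$ a function variable and $\bar t$ a tuple of
$\tau$-terms. We also assume that no variable is quantified twice.

For each $n$-ary function variable $f$, reserve an $n$-tuple $\bar u_f$ of new
individual variables and one more, $v_f$. Translate the subformulas of $\phi$
into $\df(Q)$ by
\begin{align*}
\lambda^*&:=\lambda\qquad\text{for $\tau$-literals $\lambda$},\\
(f(\bar t)\neq y)^*&:=(\bar u_f,v_f)\neq(\bar t,y),\\
(\psi\land\theta)^*&:=\psi^*\land\theta^*,\\
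(\psi\lor\theta)^*&:=\psi^*\sqcup\theta^*,\\
(\exists f\,\psi)^*&:=\forall\bar u_f\,\exists v_f\,
  (\dep(\bar u_f,v_f)\land\psi^*),\\
(H\bar x\,\psi)^*&:=H\bar w\;\forall^1\bar x\,
  ((\bar w\neq\bar x)\sqcup\psi^*).
\end{align*}
The variables $\bar w$, and those hidden in $\sqcup$, are new at each use.
Hence $\phi^*$ is a sentence in which no variable is quantified twice.

Say that a team $X$ \emph{codes} a valuation $\sigma$ if $X\neq\emptyset$ and
\[ X(x)=\{\sigma(x)\},\qquad X(\bar u_f,v_f)=\text{the graph of }\sigma(f) \]
for all individual variables $x$ and function variables $f$ in the domain of
$\sigma$. We claim that for every subformula $\chi$ of $\phi$,
\begin{equation}\label{claim}
\M,\sigma\models\chi\iff\M,X\models\chi^*
\end{equation}
whenever $\sigma$ is defined on the free variables of $\chi$, the team $X$
codes $\sigma$, and no variable of $\dom(X)$ is bound in $\chi^*$. Since
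$\{\epsilon\}$ codes the empty valuation, this will prove the theorem. We
argue by induction on $\chi$. The condition on $\dom(X)$ is inherited at each
step, because no variable is quantified twice.

\emph{Literals and connectives.} The team $X$ is non-empty, and its members
agree with $\sigma$ on the free individual variables of $\chi$. This gives
\eqref{claim} for $\tau$-literals and, by \eqref{read}, for $f(\bar t)\neq y$.
Conjunction is immediate, and disjunction is Lemma~\ref{ops}(i).

\emph{The case $\chi=\exists f\,\psi$.} The teams that
$\forall\bar u_f\,\exists v_f$ can produce from $X$ and that satisfy
$\dep(\bar u_f,v_f)$ are exactly the teams
\[ X_g=\{s[\bar a/\bar u_f][g(\bar a)/v_f]\mid s\in X,\ \bar a\in M^n\},
   \qquad g\colon M^n\to M. \]
Since $X_g$ codes $\sigma[g/f]$, the induction hypothesis gives \eqref{claim}.

\emph{The case $\chi=H\bar x\,\psi$.} If $\emptyset\in H_M$, then both sides
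of \eqref{claim} hold, by \eqref{tarski} and Proposition~\ref{basic}(i). So
suppose that $\emptyset\notin H_M$, and let
\[ A=\{\bar a\mid\M,\sigma[\bar a/\bar x]\models\psi\}. \]
Consider any $F\colon X\to H_M$ and put $Y=X[F/\bar w]$. Each member of $X$
has an extension in $Y$, so $Y[\bar a/\bar x]$ codes $\sigma[\bar a/\bar x]$.
By the induction hypothesis, this team satisfies $\psi^*$ iff $\bar a\in A$.
By \eqref{read}, it satisfies $\bar w\neq\bar x$ iff
$\bar a\notin Y(\bar w)=\bigcup_{s\in X}F(s)$. Lemma~\ref{ops} now gives
\[ \M,Y\models\forall^1\bar x\,((\bar w\neq\bar x)\sqcup\psi^*)
   \iff F(s)\subseteq A\text{ for all }s\in X. \]
As $X\neq\emptyset$, some $F\colon X\to H_M$ has this property iff $A$
includes a member of $H_M$. By \eqref{tarski}, this is \eqref{claim}.
\end{proof}

As in \cite{EK}, the result carries over to the logic $\I(Q)$, which has the
independence atoms $\bar y\perp_{\bar x}\bar z$ of \cite{GV} in place of
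dependence atoms. Indeed, $\dep(\bar x,y)$ is equivalent to
$y\perp_{\bar x}y$, so $\phi^*$ can be read as a sentence of $\I(Q)$.
Conversely, an independence atom expresses a first-order property of $R$, and
the proof of Proposition~\ref{upper} does not need downward closure if $R$ may
occur positively. For $\lor$, require $R=P\cup S$. For $H\bar y$, quantify
also a relation $G$, and require that its sections
$F(s)=\{\bar b\mid(s(\bar x),\bar b)\in G\}$, for $s\in X$, lie in $H_M$ and
that $P=X[F/\bar y](\bar z)$. These conditions are first-order apart from a
positive occurrence of $Q$. Thus $\I(Q)\equiv\ESO(Q)$ for every monotone $Q$.

\section{The open formulas of $\df(Q)$}

One more clause in the translation yields the converse of
Proposition~\ref{upper}, up to the empty team. For $\df$ this is the theorem
of \cite{KV}.

\begin{thm}\label{open}
Let $Q$ be monotone, let $R\notin\tau$ have arity $n\geq1$, and let $\psi$ be
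a $\tau\cup\{R\}$-sentence of $\ESO(Q)$ with only negative occurrences of $R$.
There is a $\tau$-formula $\phi$ of $\df(Q)$ with free variables among
$\bar z=z_1,\ldots,z_n$ such that for all $\M$ and all $X$ with domain
$\{\bar z\}$,
\[ \M,X\models\phi\iff X=\emptyset\ \text{ or }\ (\M,X(\bar z))\models\psi. \]
\end{thm}

\begin{proof}
Regard $R$ as a free relation variable and follow the proof of
Theorem~\ref{main}, keeping all other variables distinct from $\bar z$. After
the literals have been tidied up, $R$ occurs only in the form $\lnot R\bar t$
with $\bar t$ a tuple of $\tau$-terms. Put
\[ (\lnot R\bar t)^*:=\bar z\neq\bar t, \]
and add the condition $X(\bar z)=\sigma(R)$ to the definition of coding. The
new case of \eqref{claim} is \eqref{read}. The other cases are unchanged,
since every team to which the induction hypothesis is applied has the same
projection to $\bar z$ as $X$. A non-empty team $X$ with domain $\{\bar z\}$
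codes the valuation $R\mapsto X(\bar z)$, and the empty team satisfies every
formula. So $\phi=\psi^*$ is as required.
\end{proof}

\section{Conclusion}

Once a team is read as a single second-order valuation, the inclusion
$\ESO(Q)\leq\df(Q)$ can be verified clause by clause, with one argument
serving for $\exists$, $\forall$ and $Q$. The only property of $Q$ that enters
is \eqref{tarski}. In particular, neither the non-triviality conditions nor
the dual quantifier used in \cite{EK} is needed, and the proof applies
unchanged to any collection of monotone quantifiers.

\begin{thebibliography}{99}

\bibitem{AV} S.~Abramsky and J.~V\"a\"an\"anen, \emph{From IF to BI: a tale of
dependence and separation}, Synthese \textbf{167} (2009), 207--230.

\bibitem{DK} A.~Durand and J.~Kontinen, \emph{Hierarchies in dependence
logic}, ACM Trans. Comput. Log. \textbf{13} (2012), no.~4; arXiv:1105.3324.

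\bibitem{E} F.~Engstr\"om, \emph{Generalized quantifiers in dependence logic},
J. Log. Lang. Inf. \textbf{21} (2012), 299--324.

\bibitem{EK} F.~Engstr\"om and J.~Kontinen, \emph{Characterizing quantifier
extensions of dependence logic}, J. Symb. Log. \textbf{78} (2013), 307--316;
arXiv:1202.5247.

\bibitem{EKV} F.~Engstr\"om, J.~Kontinen and J.~V\"a\"an\"anen,
\emph{Dependence logic with generalized quantifiers: axiomatizations},
J. Comput. System Sci. \textbf{88} (2017); arXiv:1304.0611.

\bibitem{G} P.~Galliani, \emph{Epistemic operators in dependence logic},
Studia Logica \textbf{101} (2013), 367--397.

\bibitem{GV} E.~Gr\"adel and J.~V\"a\"an\"anen, \emph{Dependence and
independence}, Studia Logica \textbf{101} (2013), 399--410.

\bibitem{KV} J.~Kontinen and J.~V\"a\"an\"anen, \emph{On definability in
dependence logic}, J. Log. Lang. Inf. \textbf{18} (2009), 317--332.

\bibitem{KY} J.~Kontinen and F.~Yang, \emph{Complete logics for elementary
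team properties}, J. Symb. Log. \textbf{88} (2023); arXiv:1904.08695.

\bibitem{R} R.~R\"onnholm, \emph{Capturing $k$-ary existential second order
logic with $k$-ary inclusion-exclusion logic}, Ann. Pure Appl. Logic
\textbf{169} (2018); arXiv:1502.05632.

\bibitem{V} J.~V\"a\"an\"anen, \emph{Dependence Logic}, London Mathematical
Society Student Texts 70, Cambridge University Press, 2007.

\end{thebibliography}

\end{document}
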